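\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath,a4wide}
\newtheorem{definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newcommand{\F}{\mathbb{F}}
\title{A New Class of Feebly One-Way Permutations,\\ of Order at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit permutations of $\F_2^n$ which are computed by $1.5n+o(n)$
binary gates and whose inverses need $4.5n-o(n)$ gates. This raises the provable
gap between computing and inverting a permutation from the factor $2$, obtained
by Hiltgen in 1992, to the factor $3$.
\end{abstract}

\section{Introduction}
Much of cryptography rests on the belief that some permutations are harder to
invert than to compute. Let $C(F)$ be the least number of gates in a Boolean
circuit for $F$, all gates with two inputs being allowed. The problem of
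comparing $C(F^{-1})$ with $C(F)$, without any unproven assumption, was studied
by Boppana and Lagarias \cite{BL}, Hiltgen \cite{Hil} and Massey \cite{Mas}; see
also \cite{Bir}. In 1992 Hiltgen found permutations for which the ratio
$C(F^{-1})/C(F)$ tends to $2$. He called them feebly one-way of order $2$.

Feebly secure trapdoor functions have since been built on his work \cite{HMN},
but to our knowledge it has remained open whether any order larger than $2$ can
be reached. Lower bounds above $2n$ are available: $3n-o(n)$ and $3.1n-o(n)$
hold for affine dispersers \cite{DK,LY}, and a further improvement has recently
been reported (see the introduction of \cite{LZ}). The difficulty is to prove
such a bound for a permutation whose inverse has a very small circuit. In this
paper we settle the question by constructing permutations $F_n$ of $\F_2^n$ with
$$C(F_n)\le \tfrac32 n+o(n),\qquad C(F_n^{-1})\ge \tfrac92 n-o(n).$$

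The construction starts from an idea of Budaghyan, Carlet and Pott \cite{BCP}.
They sheared the graph of a Gold function in such a way that it remains a graph.
The resulting function is equivalent to the original one in the sense of Carlet,
Charpin and Zinoviev \cite{CCZ}, yet it has a larger algebraic degree. We apply
the same operation to the graph of a cheap permutation, and we allow the shear
to be nonlinear. Read in one direction, the new graph costs only $o(n)$ more
gates than the old one. Read in the other direction, it requires its pieces to
be evaluated in an order which depends on the input.

Section 2 fixes the circuit model and lists the known results.

Section 3 describes shears of graphs and gives a family of shears which turn
permutations into permutations.

Section 4 studies the pieces from which our permutations are made and prepares
the gate elimination argument.

In Section 5, Theorem 1 gives the bounds stated above. Theorem 2 separates
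deterministic from nondeterministic circuits over the full binary basis by a
factor $2$. Theorem 3 separates acyclic from cyclic circuits by a factor $3$.

\section{Circuits and feebly one-way permutations}
A \emph{circuit} is a directed acyclic graph whose nodes are \emph{sources},
labelled by variables or constants, and \emph{gates}. A gate has at most two
distinct predecessors and applies an arbitrary Boolean operation to them. Any
node may be an output. The \emph{size} of a circuit is its number of gates, and
$C(F)$ is the least size of a circuit computing all coordinates of $F$ on all
inputs.

An operation which depends on both of its arguments $p,q$ is either of
\emph{XOR type}, $p+q+c$, or of \emph{AND type}, $(p+a)(q+b)+c$, with
$a,b,c\in\F_2$. In the second case the values $p=a$ and $q=b$ are called
\emph{controlling}, since each of them forces the output. The output $c+1$ is
called \emph{rare}; it determines both $p$ and $q$.

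\begin{definition}\emph{(\cite{Hil})}
A sequence of permutations $F_n$ of $\F_2^n$ is \emph{feebly one-way of order}
$\kappa>1$ if $C(F_n)\to\infty$ and $\liminf C(F_n^{-1})/C(F_n)=\kappa$.
\end{definition}

\begin{center}
{\small Table 1\\
Feebly one-way permutations of $\F_2^n$ (terms $o(n)$ omitted).}\\[4pt]
\begin{tabular}{|c|c|c|c|}
\hline
$C(F_n)$ & $C(F_n^{-1})$ & Order & Reference\\
\hline\hline
$n$ & $3n/2$ & $3/2$ & \cite{Hil}\\
\hline
$n$ & $2n$ & $2$ & \cite{Hil}\\
\hline
$\le 3n/2$ & $\ge 9n/2$ & $\ge 3$ & Theorem \ref{thm1}\\
\hline
\end{tabular}
\end{center}

Two other models will appear. A \emph{nondeterministic circuit} has additional
guess inputs, and it accepts when some guess gives the output $1$. For circuits
without gates of XOR type, Morizumi \cite{Mor} found a function of
nondeterministic size at most $2n+o(n)$ and deterministic size $3n-o(n)$. He
left open similar or stronger separations for other kinds of circuits.

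In a \emph{cyclic circuit} directed cycles are allowed. The values of the gates
are initially unknown, and a gate receives a value as soon as the known values
of its predecessors force one. The circuit is \emph{combinational} if, on every
input, every gate eventually receives a value \cite{Mal,RB}. Following Rivest
\cite{Riv}, Riedel and Bruck \cite{RB} gave functions for which cycles save a
factor approaching $2$.

Logarithms are to the base $2$. Affine subspaces are nonempty, and the
\emph{direction} of an affine subspace is the linear subspace of which it is a
coset.

\section{Carlet-Charpin-Zinoviev equivalence and inversion}
Write $G_H=\{(y,H(y)):y\in\F_2^n\}$ for the graph of $H:\F_2^n\to\F_2^n$. Two
functions are \emph{CCZ-equivalent} when an affine permutation of $\F_2^{2n}$
carries one graph onto the other \cite{BCP,CCZ}. For any map
$\Lambda:\F_2^n\to\F_2^n$ we consider the \emph{shear}
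$${\cal L}(y,x)=(y+\Lambda(x),x).$$
With linear $\Lambda$, these are the equivalences used in Theorems 2 and 3 of
\cite{BCP}. For our purpose $\Lambda$ need not be linear, provided that it has a
small circuit.

\begin{Proposition}\label{shear}
Let $H$ and $H_1(y)=y+\Lambda(H(y))$ be permutations of $\F_2^n$. Then
$F=H^{-1}+\Lambda$ is a permutation, $F^{-1}=H\circ H_1^{-1}$ and
${\cal L}(G_H)=G_{F^{-1}}$. If $\Lambda$ has $d$ nonzero coordinate functions,
then $C(F)\le C(H^{-1})+C(\Lambda)+d$.
\end{Proposition}
\emph{Proof.} We have $F=H_1\circ H^{-1}$ and
${\cal L}(y,H(y))=(H_1(y),H(y))$. Adding $\Lambda$ to $H^{-1}$ takes $d$ gates.
\hfill$\Box$\\

\noindent\textbf{Example 1} Let
$H^{-1}(x)=(x_1,x_1+x_2,\dots,x_{n-1}+x_n)$, so that $H$ computes prefix sums.
Both maps cost $n-1$ gates. For $\Lambda(x)=(x_{\lceil n/2\rceil}+x_n,0,\dots,0)$
the map $H_1$ adds $y_{\lceil n/2\rceil+1}+\dots+y_n$ to $y_1$, and so it is an
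involution. Up to the order of the outputs, $F$ is Hiltgen's permutation of order
$3/2$. Thus its inverse is obtained from prefix sums by CCZ-equivalence.
\hfill$\Diamond$\\

We now define shears for which $H_1^{-1}$ is much harder to compute. Let $k$ be a
power of $2$, let $I=\F_2^{\log k}$ be the set of \emph{rows}, let $R$ be a
finite binary vector space of \emph{controls}, and let $\Sigma=I\times R$ be the
set of \emph{states}. A state $\sigma_1$ and a table $t=(t_i)_{i\in I}\in\Sigma^I$
define a \emph{walk}
$$\sigma_s=(i_s,\rho_s),\qquad \sigma_{s+1}=t_{i_s}.$$
The walk stops at the first index $\omega\le k+1$ such that
$i_\omega\in\{i_1,\dots,i_{\omega-1}\}$. We define $\tau(\sigma_1,t)\in R^I$ by
$$\tau_i(\sigma_1,t)=\begin{cases}
\rho_s&\text{if $i=i_s$ for some $s<\omega$,}\\
\rho_\omega&\text{otherwise.}\end{cases}$$
Let $\theta_{i,s}$ be the truth value of ``$i_s=i$ or
$i_s\in\{i_1,\dots,i_{s-1}\}$''. Continuing the walk up to the index $k+1$, we
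have, bit by bit,
\begin{equation}\label{tau}
\sigma_{s+1}=\bigvee_{i\in I}\big([i_s=i]\wedge t_i\big),\qquad
\tau_i=\bigvee_{s=1}^{k+1}\big(\neg\theta_{i,1}\wedge\dots\wedge
\neg\theta_{i,s-1}\wedge\theta_{i,s}\wedge\rho_s\big).
\end{equation}
Hence $\tau$ has a circuit of size polynomial in $k$ and $\dim R$.

\begin{Proposition}\label{walk}
For any $\sigma_1\in\Sigma$ and any maps $T_i:R\to\Sigma$, $i\in I$, the map
$$c\mapsto c'=c+\tau\big(\sigma_1,(T_i(c_i))_{i\in I}\big)$$
is a permutation of $R^I$. If $c'=0$, then $\sigma_{s+1}=T_{i_s}(\rho_s)$ for
$s<\omega$, and $c_i=\rho_\omega$ for every row $i$ not visited by the walk.
\end{Proposition}
\emph{Proof.} We recover $c$ from $c'$. Suppose that $\sigma_1,\dots,\sigma_s$
are known and have distinct rows. Then $c_{i_s}=c'_{i_s}+\rho_s$ is known, and so
is $\sigma_{s+1}=T_{i_s}(c_{i_s})$. In this way we reach $\sigma_\omega$, and
$c_i=c'_i+\rho_\omega$ for the remaining rows. So the map is injective, and
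taking $c'=0$ gives the last assertion.\hfill$\Box$

\section{Chains and gate elimination}
Let $r\ge2$ and $\ell=2r-1$. A \emph{chain} with \emph{key} $z\in\F_2^r$ maps its
\emph{variables} $y=(b_1,a_2,b_2,\dots,a_r,b_r)\in\F_2^\ell$ to its
\emph{outputs} $(u_1,w_2,u_2,\dots,w_r,u_r)\in\F_2^\ell$, where
\begin{equation}\label{chain}
u_1=b_1+z_1,\qquad w_i=a_i+z_i,\qquad u_i=b_i+u_{i-1}w_i\qquad(2\le i\le r).
\end{equation}
For each key this is a permutation, and (\ref{chain}) computes it in either
direction with $3r-2$ gates. For any fixed $y$, every output is a nonconstant
function of the key, since $u_i$ contains the monomial $z_1\cdots z_i$. We call
$u_2,\dots,u_r$ the \emph{product outputs}, and we call $u_{i-1}$ the
\emph{parent} of $u_i$. We write $\varphi(y,z)=u_r$ and
$$\varphi^m((y_1,\dots,y_m),z)=(\varphi(y_1,z),\dots,\varphi(y_m,z)).$$

\begin{Proposition}\label{image}
For every affine subspace $E$ of $(\F_2^\ell)^m$ there is a key $z$ such that
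$$\log|\varphi^m(E,z)|\ge \frac{\dim E}{\ell\,2^r}.$$
\end{Proposition}
\emph{Proof.} First, the function $z\mapsto\varphi(y,z)$ determines $y$. Indeed,
$u_r=u_{r-1}z_r+(b_r+a_ru_{r-1})$. The coefficient of $z_r$ is the function
$u_{r-1}$. As it is nonconstant, the other term determines $a_r$ and $b_r$, and
we continue by induction.

Take $y=(y_1,\dots,y_m)\in E$ and $z$ uniformly and independently, and put
$\xi_s=\varphi(y_s,z)$. Among the vectors of the direction of $E$, consider those
whose first $s-1$ components vanish, and let $E_s\subseteq\F_2^\ell$ be the space
of their $s$-th components. Then $\sum_s\dim E_s=\dim E$, so at least
$(\dim E)/\ell$ of the spaces $E_s$ are nonzero.

Let $0\ne\eta\in E_s$. Given $y_1,\dots,y_{s-1}$ and the unordered pair
$\{y_s,y_s+\eta\}$, the vector $y_s$ is uniform on this pair, and at least one of
the $2^r$ keys separates its two members. Conditioning does not increase Shannon
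entropy, so
${\rm Ent}(\xi_s\mid z,\xi_1,\dots,\xi_{s-1})\ge2^{-r}$. The chain rule gives
${\rm Ent}(\xi_1,\dots,\xi_m\mid z)\ge(\dim E)/(\ell2^r)$, and some value of $z$
attains at least this average.\hfill$\Box$\\

Put $L=\ell m$. We identify $\F_2^m$ with $\F_{2^m}$, and for $K\le m$ we let
$\pi:\F_2^m\to\F_2^K$ keep the first $K$ coordinates. The next proof uses the
standard moment estimate for variables with limited independence (cf.\ \cite{BR}).

\begin{Proposition}\label{hash}
Let $J=(L+1)^2$ and $\lambda/(\ell2^r)\ge K+\log(8J^2)$. There is a polynomial
$P$ over $\F_{2^m}$ of degree less than $2J$ with the following property. For
every affine subspace $E\subseteq\F_2^L$ of dimension at least $\lambda$ there is
a key $z$ such that $\pi(P(\varphi^m(E,z)))=\F_2^K$.
\end{Proposition}
\emph{Proof.} Choose $P$ uniformly. Its values at any $2J$ or fewer distinct
points are uniform and independent. Fix $E$, a key $z$ given by Proposition
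\ref{image}, and $\sigma\in\F_2^K$. Put $\Xi=\varphi^m(E,z)$ and
$\nu=2^{-K}|\Xi|\ge8J^2$, and let
$$X=\sum_{\xi\in\Xi}X_\xi,\qquad X_\xi=[\pi(P(\xi))=\sigma]-2^{-K}.$$
In the expansion of $\mathbb{E}X^{2J}$, a term vanishes if some $\xi$ occurs in
it exactly once. Group the other terms by the partition of the $2J$ positions
which they induce. There are at most $(2J)^{2J}$ partitions, each with at most
$J$ parts, and $\mathbb{E}|X_\xi|^s\le2^{-K}$ for $s\ge2$. Therefore
$\mathbb{E}X^{2J}\le(2J)^{2J}\nu^J$.

If $\sigma$ is missed then $X=-\nu$, and this has probability at most
$(4J^2/\nu)^J\le2^{-J}$. The number of pairs $(E,\sigma)$ is at most
$2^{L(L+1)+K}<2^J$, so some $P$ works for all of them.\hfill$\Box$

\begin{Proposition}\label{indep}
Consider several chains with a common key. Let $h$ be the sum of a set of their
outputs which contains a product output $x$. Then there are values $y^*$ of the
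variables and two keys at which $h$ takes different values. Moreover, let
$\beta\in\F_2$, and let $x^*$ be a product output of one of the chains, different
from $x$ and from the parent of $x$. Then we can also require that $x^*=\beta$ at
both keys.
\end{Proposition}
\emph{Proof.} Let $x$ be the output $u_i$ of its chain, and let
$\varepsilon\in\F_2$. Chains are permutations, so we can choose $y^*$ such that
at the key $0$ the parent of $x$ equals $\varepsilon$, the output $x^*$ (if it is
given) equals $\beta$, and all other outputs are $0$. Now change $z_i$ to $1$. In
each chain $w_i$ changes, and $u_i$ changes exactly when $u_{i-1}=1$. Nothing
else changes, because $w_{i+1}=0$ if $i<r$.

The parent of $x^*$ is neither $x^*$ nor the parent of $x$, so it equals $0$ at
the key $0$. Hence $x^*$ does not change. The sets of changed outputs for
$\varepsilon=0$ and $\varepsilon=1$ differ exactly in $x$. So $h$ changes for one
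of the two values of $\varepsilon$.\hfill$\Box$\\

We turn to gate elimination. A \emph{scheme} is a circuit whose sources are
labelled by arbitrary affine functions on a binary vector space, and in which at
most two nodes are \emph{marked}. Its \emph{weight} is
$$\mu(S)=(\text{number of nodes})+4\,(\text{number of marked nodes}).$$
The scheme \emph{determines} a map $e$ on a set $A$ if, for $y\in A$, the value
$e(y)$ depends only on the values of the marked nodes at $y$. When no node is
marked, this means that $e$ is constant on $A$.

The count of sources plus gates, and the case analysis below, are due to Demenkov
and Kulikov \cite{DK}. What we need in addition is that all the equations used to
remove the next $M$ gates lie in a small space which is known in advance.

\begin{Proposition}\label{elim}
Let a scheme $S$ determine $e$ on an affine subspace $A$, and let $M\ge1$. There
is a linear subspace $W$, of codimension at most $2M+2$ in the whole space, with
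the following property. For every affine subspace $A^0\subseteq A$, with
direction $Y^0$, there are an affine subspace $A'\subseteq A^0$ whose direction
contains $Y^0\cap W$ and a scheme $S'$ determining $e$ on $A'$ such that\\
1) $4(\dim A^0-\dim A')\le\mu(S)-\mu(S')$;\\
2) $S'$ has no marked node, or it has at least $M$ gates fewer than $S$.
\end{Proposition}
\emph{Proof.} Order the gates topologically. Call \emph{active} the first $M$
gates (all gates, if there are fewer), the sources which feed them, and the
marked sources. Let $W$ be the common kernel of the linear parts of the labels of
the active sources.

Starting with $S$ and $A^0$, we modify the scheme and shrink the affine subspace.
We apply the following simplifications whenever possible.\\
(a) Delete an unmarked node which has no successor.\\
(b) Delete a source which is constant on the current subspace, or a gate whose
operation is constant, and substitute its value into its successors. Its mark, if
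any, disappears.\\
(c) Delete a gate whose operation depends on exactly one predecessor $p$. Attach
its successors to $p$, adjusting their operations, and pass its mark, if any, to
$p$.\\
Each of these lowers the weight, and the scheme still determines $e$. Note that a
gate which loses a predecessor by (b) is then deleted as well.

Suppose that no simplification applies and that an active gate remains. The first
one, $g$, depends on two distinct nonconstant sources $p,q$. If $g$ is of XOR
type, turn it into an active source labelled by the affine function which it
computes. The weight is unchanged.

Let $g$ be of AND type. If one of its predecessors is marked, let $p$ be a marked
one. Otherwise let $p$ have at least as many successors as $q$. Pass to the
hyperplane of the current subspace on which $p$ takes its controlling value. Then
$p$ and $g$ are deleted by (b). We claim that the weight falls by at least $4$.
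This is clear if $p$ or $g$ is marked. Otherwise $p,q,g$ are unmarked, and $g$
has a successor $g'$, which is deleted too. There are three cases.
\begin{itemize}
\item If $g$ is the only successor of $p$, it is also the only successor of $q$,
and $q$ is deleted.
\item If $p$ has a successor other than $g$ and $g'$, that successor is deleted.
\item If $p$ feeds $g'$, then $g'$ becomes constant. Either its mark disappears,
or it is unmarked and has a successor, which is deleted.
\end{itemize}
This proves the claim.

Continue until no active gate remains. If $S$ had at least $M$ gates, we stop.
Otherwise no gate remains, and all marked nodes are active sources. We then make
them constant one at a time; each loses its mark at the cost of at most one
dimension. This gives 1) and 2).

Throughout the process, the predecessors of active gates are active, and the
labels of active sources are constant on the cosets of $W$. Only active sources
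were fixed. Hence the final direction contains $Y^0\cap W$.\hfill$\Box$\\

Finally, consider a direct sum of copies of $\F_2^L$, called \emph{blocks}. We
write $y_B$ and $Y_B$ for the projections of a vector $y$ and of a linear
subspace $Y$ on a block $B$. A single equation can shrink many of the projections
$Y_B$ at once. To control this, fix $0<\gamma<1$ and put
$$\Phi(Y)=\dim Y-\gamma\sum_B\dim Y_B.$$
Call $Y$ \emph{regular} if $\Phi(Z)\le\Phi(Y)$ for all subspaces $Z\subseteq Y$.
A \emph{core} of $Y$ is a subspace of $Y$ at which $\Phi$ is largest. Every core
is regular. These notions play a role similar to that of closures of linear
systems in proof complexity \cite{EGI}.

\begin{Proposition}\label{reg}
Let $Z\subseteq Y$ be linear subspaces with $\dim Y-\dim Z\le d$.\\
1) $\Phi(Z)\ge\Phi(Y)-d$.\\
2) If $Y$ is regular, then $Z_B\ne Y_B$ for at most $d/\gamma$ blocks.\\
3) If $Z$ is regular, then some core of $Y$ contains $Z$.\\
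4) If $Y$ is a direct sum of whole blocks, then $Y$ is regular.
\end{Proposition}
\emph{Proof.} Statements 1) and 2) follow from
$$\Phi(Y)-\Phi(Z)=\dim Y-\dim Z-\gamma\sum_B(\dim Y_B-\dim Z_B).$$
In case 4) the last sum is at most $\dim Y-\dim Z$, because
$Z\subseteq\bigoplus_BZ_B$. For 3), let $U$ be a core of $Y$. Since
$(U+Z)_B=U_B+Z_B$ and $(U\cap Z)_B\subseteq U_B\cap Z_B$, we have
$$\Phi(U+Z)\ge\Phi(U)+\Phi(Z)-\Phi(U\cap Z)\ge\Phi(U).$$
So $U+Z$ is a core of $Y$.\hfill$\Box$

\section{New feebly one-way permutations}
Let $n$ be large. Put $r=\lfloor\frac12\log\log n\rfloor$. Let $m$ be the least
number of the form $2\cdot3^a$ with $m\ge\log^2n$; then the irreducible
polynomial $X^m+X^{m/2}+1$ defines $\F_{2^m}$. Let $k$ be the least power of $2$
with $k\ge\log^5n$. As before, $\ell=2r-1$, $L=\ell m$ and $J=(L+1)^2$. We take
$R=\F_2^{\lceil\log n\rceil}\times\F_2^r$, so that $\Sigma=I\times R=\F_2^K$ with
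$K=O(\log n)$.

We write a vector of $\F_2^n$ as $(\alpha,c,y)$ or $(\alpha,c,x)$, with the
following parts.
\begin{itemize}
\item The parameter $\alpha$ consists of a state $\sigma_1$, the coefficients of
a polynomial $P$ over $\F_{2^m}$ of degree less than $2J$, and fewer than $kL$
unused bits.
\item The vector $c\in R^I$ contains a control $c_i=(j_i,z_i)$ for each row $i$.
\item The third part has $k$ rows of $Q$ blocks each, and each block holds the
$L$ coordinates of $m$ chains. Here $Q$ is as large as possible.
\end{itemize}
There are $N=kQ$ blocks, and the third part has length
$n_0=NL=n-(\log n)^{O(1)}$. We read $j\in\F_2^{\lceil\log n\rceil}$ as an integer
modulo $Q$, so that a pair $(i,j)$ names a block, and every block has a name.

Let $H(\alpha,c,y)=(\alpha,c,x)$, where $x$ is obtained by applying (\ref{chain})
to every chain of $y$, with the key $z_i$ in row $i$. Let $\xi_i\in\F_2^m$ list
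the coordinates $u_r$ of the chains in the block $(i,j_i)$ of $x$, and put
$$\Lambda(\alpha,c,x)=\big(0,\tau(\sigma_1,t),0\big),\qquad t_i=\pi(P(\xi_i)).$$
Our function is
\begin{equation}\label{F}
F_n=H^{-1}+\Lambda.
\end{equation}
The map $H_1={\rm id}+\Lambda\circ H$ fixes $\alpha$ and $y$, and it acts on $c$
as in Proposition \ref{walk}, with
\begin{equation}\label{T}
T_i(j,z)=\pi\big(P(\varphi^m(y_{(i,j)},z))\big).
\end{equation}
So $F_n$ is a permutation, by Propositions \ref{shear} and \ref{walk}.

On an input $(\alpha,0,y)$, the inverse $F_n^{-1}$ behaves as follows. The state
$\sigma_s$ names a block $B_s$ and a key, and (\ref{T}) computes $\sigma_{s+1}$
from $y_{B_s}$ and this key. When a row is repeated the walk stops, and all
chains in the unvisited rows receive the key of the last state.

The next proposition says that fewer than $3n$ gates cannot predict this last
key. As in lower bounds for pointer chasing \cite{NW}, the proof keeps the walk
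one step ahead of the computation.

\begin{Proposition}\label{main}
Fix $0<\delta<1$ and $D\ge1$, and let $n$ be large enough. Let
$e:\F_2^n\to\F_2^2$ satisfy $C(e)\le(3-\delta)n$. Let ${\cal C}$ be a set of at
most $D$ chains, and let $y^*$ be any assignment to their variables. Then there
is a set $\Omega$ of inputs of $F_n^{-1}$ such that\\
1) on $\Omega$, the map $e$ is constant and the variables of ${\cal C}$ equal
$y^*$;\\
2) at each point of $\Omega$ all chains of ${\cal C}$ receive the same key, and
every element of $\F_2^r$ occurs as this key.
\end{Proposition}
\emph{Proof.} Put $\gamma=1/\log n$, $M=\lceil n/\log^4n\rceil$ and
$\lambda=\delta L/10$. We have $\lambda/(\ell2^r)\ge\frac{\delta}{10}\log^{3/2}n$,
while $K+\log(8J^2)=O(\log n)$. So we can fix $P$ as in Proposition \ref{hash}.

Call a row \emph{reserved} if it contains a chain of ${\cal C}$. Let $\sigma_1$
name a block in an unreserved row, together with the key given by Proposition
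\ref{hash} for $E=\F_2^L$. Set the unused bits to $0$. This fixes $\alpha$. We
consider only inputs $(\alpha,0,y)$, and we regard $e$ and the states of the walk
as functions of $y\in\F_2^{n_0}$.

We construct affine subspaces $A_1\supseteq A_2\supseteq\cdots$, with regular
directions $Y_s$, and schemes $S_s$ determining $e$ on $A_s$, such that\\
(i) $\sigma_1,\dots,\sigma_s$ are constant on $A_s$, and their rows are distinct
and unreserved;\\
(ii) $\sigma_{s+1}$ takes every value of $\Sigma$ on $A_s$;\\
(iii) $\Phi(Y_s)-\frac14\mu(S_s)\ge\Phi(Y_1)-\frac14\mu(S_1)-(s-1)L$.

To obtain $A_1$, fix all variables of the reserved rows in agreement with $y^*$.
Then $Y_1$ is regular by Proposition \ref{reg}, and
$\Phi(Y_1)\ge(1-\gamma)(n_0-DQL)=n-o(n)$. Let $S_1$ be an optimal circuit for
$e$, with its outputs marked. Then $\mu(S_1)\le(4-\delta)n+O(1)$, and (i)--(iii)
hold.

We stop as soon as $S_s$ has no marked node. Suppose that it still has one. Each
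step is an application of Proposition \ref{elim}, so each of the previous steps
removed at least $M$ gates. Thus $s\le1+3n/M=O(\log^4n)$, and (iii) gives
\begin{equation}\label{phi}
\Phi(Y_s)\ge\delta n/4-o(n).
\end{equation}

\emph{Choice of the next block.} Let $W$ be given by Proposition \ref{elim} for
$S_s$ and $A_s$. Put
$$Y^0=\{y\in Y_s:y_{B_s}=0\},\qquad Z=Y^0\cap W,$$
and let $U$ be a core of $Z$. The codimension of $Z$ in $Y_s$ is at most
$d=L+2M+2$. By (\ref{phi}) and Proposition \ref{reg},
$$\sum_B\dim U_B\ge\dim U\ge\Phi(U)\ge\Phi(Z)\ge\Phi(Y_s)-d\ge\delta n/5.$$
The blocks with $\dim U_B<\lambda$ contribute at most $N\lambda\le\delta n/10$ to
this sum. So at least $\delta N/10$ blocks have $\dim U_B\ge\lambda$.

Since $Y_s$ is regular, at most $d/\gamma=O(n/\log^3n)$ blocks have
$Z_B\ne(Y_s)_B$. This number is $o(N)$, because $L=O(\log^2n\log\log n)$. The
reserved rows and the rows of $\sigma_1,\dots,\sigma_s$ contain at most
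$(D+s)Q=o(N)$ blocks. Hence there is a block $B$ outside these rows with
\begin{equation}\label{B}
\dim U_B\ge\lambda,\qquad Z_B=(Y_s)_B.
\end{equation}

\emph{Choice of the next subspace.} Pick $\bar y\in A_s$, and let $z$ be the key
given by Proposition \ref{hash} for $E=\bar y_B+U_B$. By (ii), at some point of
$A_s$ the state $\sigma_{s+1}$ names the block $B$ and the key $z$. Let $A^0$ be
the coset of $Y^0$ through this point. On $A_s$ the state $\sigma_{s+1}$ depends
only on $y_{B_s}$, so it is constant on $A^0$.

Proposition \ref{elim} now gives a scheme $S_{s+1}$ and an affine subspace
$A'\subseteq A^0$ whose direction $Y'$ contains $Z$. By (\ref{B}), the sets $A'$
and $A_s$ have the same projection on $B$. So there is $\bar y'\in A'$ with
$\bar y'_B=\bar y_B$. By Proposition \ref{reg}, some core $Y_{s+1}$ of $Y'$
contains $U$. Put $A_{s+1}=\bar y'+Y_{s+1}$.

Condition (i) holds because $A_{s+1}\subseteq A^0$. The projection of $A_{s+1}$
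on $B$ contains $E$, so (\ref{T}) and the choice of $z$ give (ii). Finally, (iii)
follows from
$$\Phi(Y_{s+1})\ge\Phi(Y')\ge\Phi(Y_s)-L-\tfrac14\big(\mu(S_s)-\mu(S_{s+1})\big).$$

The bound on $s$ shows that the process stops. At that moment $e$ is constant on
$A_s$. Let $\Omega$ consist of the inputs $(\alpha,0,y)$, $y\in A_s$, for which
$\sigma_{s+1}$ has the same row as $\sigma_1$. On these inputs the walk stops at
$\sigma_{s+1}$, and all reserved rows receive the key of this state. By (ii),
every key occurs.\hfill$\Box$\\

It follows that all chain outputs of $F_n^{-1}$ lie beyond the first $3n-o(n)$
gates of any circuit. Counting one more gate for each output, as in
\cite{LS,Hil}, gives $4n-o(n)$. The proof below finds $n/2-o(n)$ further gates,
which account for the products in (\ref{chain}).

\begin{Theorem}\label{thm1}
The permutations $F_n$ defined by (\ref{F}) satisfy
$$n-o(n)\le C(F_n)\le\tfrac32n+o(n),\qquad C(F_n^{-1})\ge\tfrac92n-o(n).$$
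Hence they are feebly one-way of order at least $3$.
\end{Theorem}
\emph{Proof.} The last $n_0$ coordinates of $F_n$ are distinct, and none is a
variable or a constant, so $C(F_n)\ge n_0$. Each of $H$ and $H^{-1}$ costs at
most $(3r-2)n_0/\ell\le3n/2$ gates. Selecting one of $Q$ bits by its address
takes at most $3Q$ gates, so all the vectors $\xi_i$ are selected with
$3kQm=3n_0/\ell=o(n)$ gates. The reductions modulo $Q$, the evaluations of $P$
and the map $\tau$ take $(\log n)^{O(1)}$ gates. So $C(\Lambda)=o(n)$, and
Proposition \ref{shear} gives the upper bound.

For the lower bound, fix $0<\delta<1$ and an integer $\Delta\ge1$, and put
$D=2\Delta+4$. Take a circuit for $F_n^{-1}$. We may assume that the operation of
each gate depends on all its predecessors. Order the gates topologically. Call
the sources and the first $\lfloor(3-\delta)n\rfloor$ gates \emph{early}, and the
other gates \emph{late}. Proposition \ref{main} applies with $e$ equal to any
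pair of early nodes. On the resulting set $\Omega$, every output of a chain of
${\cal C}$ is nonconstant. Also, since $F_n^{-1}$ is a permutation,
\begin{equation}\label{free}
\text{the $n_0$ chain outputs take all $2^{n_0}$ combinations of values.}
\end{equation}
Therefore the chain outputs are $n_0$ distinct late gates. Let $V$ be the set of
all other late gates. We estimate $|V|$ in three steps.

\medskip
\emph{Step 1. Every product output $x$ has a predecessor in $V$.} Suppose not. By
(\ref{free}), its predecessors are not all chain outputs. They are not all early,
for then $x$ would be constant on a set $\Omega$. So $x$ has one early predecessor
and one predecessor $x'$ which is a chain output. Choose $y^*$ by Proposition
\ref{indep} for $h=x+x'$, and take $\Omega$ on which the early predecessor is
constant. On $\Omega$ the bit $x$ is a nonconstant function of the bit $x'$. Hence
$x+x'$ is constant there, which contradicts the choice of $y^*$.

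\medskip
If both predecessors of a product output lie in $V$, we regard it as an
\emph{edge} joining them. If a product output $x$ has exactly one predecessor $v$
in $V$, we call it a \emph{half-edge} at $v$. In that case, let $x'$ be the other
predecessor if it is a chain output, and let $x'=0$ otherwise. When $x'$ is a
chain output, the gate $x$ is of XOR type, because by (\ref{free}) no value of
$x'$ forces $x$. When $x'=0$, the gate $x$ becomes a function of $v$ alone once
its early predecessor, if there is one, is fixed. In both cases
\begin{equation}\label{half}
v+x+x'\quad\text{is constant on }\Omega,
\end{equation}
provided that the chain of $x$ belongs to ${\cal C}$ and that $e$ includes the
early predecessor of $x$, if there is one.

\medskip
\emph{Step 2. The edges form a forest on $V$.} Suppose that there is a cycle of
length $g\ge2$. The operations of its $g$ edges define a map
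$\F_2^g\to\F_2^g$ from the values of the vertices to the values of the edges. By
(\ref{free}) this map is onto, hence bijective. So its coordinates are balanced,
and all these edges are of XOR type. But then their sum is constant, contrary to
(\ref{free}).

\medskip
\emph{Step 3. Two distinct half-edges are never joined by a path with at most
$2\Delta$ edges.} Suppose that $v_0,\dots,v_g$ is such a path, $0\le g\le2\Delta$.
Let $x_i$ be the edge joining $v_{i-1}$ and $v_i$, and let $x_0\ne x_{g+1}$ be
half-edges at $v_0$ and $v_g$. Let ${\cal C}$ consist of the chains of
$x_0,\dots,x_{g+1}$ and, when they are chain outputs, of $x_0'$ and $x_{g+1}'$.
Let $e$ include the early predecessors of $x_0$ and $x_{g+1}$.

Assume first that all of $x_1,\dots,x_g$ are of XOR type. Then
$v_0+v_g+x_1+\dots+x_g$ is constant. By (\ref{half}),
$$h=x_0+x_1+\dots+x_{g+1}+x_0'+x_{g+1}'$$
is constant on $\Omega$, whatever $y^*$ is. The later of the two gates
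$x_0,x_{g+1}$ comes after the predecessors of both. So it differs from $x_0'$ and
$x_{g+1}'$, and it does not cancel in $h$. This contradicts Proposition
\ref{indep}.

Assume now that some edge $x_j$ is of AND type, with rare value $\beta$. We claim
that, on the set of all inputs with $x_j=\beta$, every $v_i$ is an affine function
of $x_1,\dots,x_g$. On this set $v_{j-1}$ and $v_j$ are constant. Let $j<i\le g$,
and suppose that $v_{i-1}$ is an affine function of $x_{j+1},\dots,x_{i-1}$ there.
If $x_i$ is of XOR type, then $v_i=v_{i-1}+x_i+{\rm const}$. If $x_i$ is of AND
type, then $v_{i-1}$ never takes its controlling value on this set. Otherwise
some values of $x_j,\dots,x_{i-1}$ would force $x_i$, contrary to (\ref{free}).
So in this case $v_i=x_i+{\rm const}$. The same induction works from $v_{j-1}$
towards $v_0$, and the claim follows.

The output $x_j$ is the parent of at most one of $x_0,x_{g+1}$. By symmetry we
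may assume that it is not the parent of $x_0$. By the claim and (\ref{half}),
there is a set $X\subseteq\{1,\dots,g\}$, independent of $y^*$, such that
$$h=x_0+x_0'+\sum_{i\in X}x_i$$
is constant on the part of $\Omega$ where $x_j=\beta$. The output $x_0$ does not
cancel in $h$. This contradicts Proposition \ref{indep} with $x=x_0$ and
$x^*=x_j$, and Step 3 is complete.

\medskip
Consider a tree of the forest with $\nu$ vertices. If it carries at least two
half-edges, then the balls of radius $\Delta$ around them are disjoint, and each
has more than $\Delta$ vertices. So the tree has at most
$\nu-1+\max(1,\nu/\Delta)\le(1+1/\Delta)\nu$ edges and half-edges in all. By Step
1, the total number of edges and half-edges is $(r-1)n_0/\ell=n/2-o(n)$. The size
of the circuit is therefore
$$\lfloor(3-\delta)n\rfloor+n_0+|V|\ge
\Big(4-\delta+\frac{\Delta}{2(\Delta+1)}\Big)n-o(n).$$
Since $\delta$ and $\Delta$ are arbitrary, the theorem follows.\hfill$\Box$\\

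\noindent\textbf{Remark 1} The known bounds for affine dispersers do not apply to
the chain outputs of $F_n^{-1}$. Fix $\alpha$, $c$ and all the variables $a_i$.
Then $x$ is an affine function of the variables $b_i$. Fixing the $km$ bits of
the vectors $\xi_i$ also fixes $c'$. So each chain output is constant on an
affine subspace of dimension $n/2-o(n)$. This is why Proposition \ref{main}
builds the walk step by step against the given circuit.\hfill$\Diamond$

\begin{Theorem}\label{thm2}
Let $f_n:\F_2^n\to\F_2$ be any chain output of $F_n^{-1}$. Then
$C(f_n)\ge3n-o(n)$, whereas both $f_n$ and $f_n+1$ have nondeterministic circuits
of size at most $\frac32n+o(n)$ with $(\log n)^{O(1)}$ guess inputs.
\end{Theorem}
\emph{Proof.} If $C(f_n)\le(3-\delta)n$, apply Proposition \ref{main} to
$e=(f_n,f_n)$ and to the chain of $f_n$. Then $f_n$ is both constant and
nonconstant on $\Omega$. This proves the lower bound.

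On the input $(\alpha,c',y)$, guess $c$, compute $(\alpha,c,x)=H(\alpha,c,y)$ and
$\Lambda(\alpha,c,x)$, and check that $c'=c+\tau(\sigma_1,t)$. This takes at most
$\frac32n+o(n)$ gates. By Proposition \ref{walk} exactly one guess passes the
check, and for this guess $(\alpha,c,x)=F_n^{-1}(\alpha,c',y)$. Accept if the
check succeeds and the chosen coordinate of $x$ has the required value.
\hfill$\Box$

\begin{Theorem}\label{thm3}
The function $F_n^{-1}$ has a combinational cyclic circuit of size at most
$\frac32n+o(n)$, whereas every acyclic circuit for it has size at least
$\frac92n-o(n)$.
\end{Theorem}
\emph{Proof.} Take the circuit which computes $x$ and $t$ from $(\alpha,c,y)$ row
by row, and $\tau$ by the formulas (\ref{tau}). Replace its inputs $c$ by gates
computing $c=c'+\tau$. The size is at most $\frac32n+o(n)$.

Suppose that $\sigma_1,\dots,\sigma_s$ have received values and have distinct
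rows, and let $i=i_s$. The first $s$ terms in the formula for $\tau_i$ are known.
Since $\theta_{i,s}=1$, all later terms are forced to be $0$. So $\tau_i$, $c_i$,
row $i$ of $x$ and $t_i$ receive values in turn. In the formula for
$\sigma_{s+1}$ the terms of the other rows are forced to be $0$, so $\sigma_{s+1}$
receives a value too. When a row is repeated, at the index $\omega$, we have
$\theta_{i,\omega}=1$ for all $i$, and the whole of $c$ is forced.

Every cycle passes through $c$, so all gates receive values. These values satisfy
$c'=c+\tau(\sigma_1,t)$, and therefore the circuit computes $F_n^{-1}$. The bound
for acyclic circuits is Theorem \ref{thm1}.\hfill$\Box$

\section{Conclusion}
A shear of the graph which costs $o(n)$ gates can make a permutation three times
as expensive to invert as to compute. So the order $2$ is not the limit for
feebly one-way permutations. The gap obtained here is still a constant, and it
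concerns circuits which are correct on every input. Two questions remain open:\\
- whether $C(F_n^{-1})/n$ is unbounded, which would give a superlinear lower
bound for an explicit function;\\
- whether a factor larger than $2$ can be proved against circuits which invert a
permutation on only a constant fraction of the inputs.

\begin{thebibliography}{99}

\bibitem{BR} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling.
{\em Proceedings of FOCS 1994}, pp. 276-287, 1994.

\bibitem{Bir} J.-C.~Birget. One-way permutations, computational asymmetry and
distortion. arXiv:0704.1569, 2007.

\bibitem{BL} R.~Boppana and J.~Lagarias. One-way functions and circuit
complexity. {\em Inform. and Comput.}, 74, pp. 226-240, 1987.

\bibitem{BCP} L.~Budaghyan, C.~Carlet and A.~Pott. New classes of almost bent and
almost perfect nonlinear polynomials. {\em IEEE Trans. Inform. Theory}, 52(3),
pp. 1141-1152, 2006.

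\bibitem{CCZ} C.~Carlet, P.~Charpin and V.~Zinoviev. Codes, bent functions and
permutations suitable for DES-like cryptosystems. {\em Designs, Codes and
Cryptography}, 15(2), pp. 125-156, 1998.

\bibitem{DK} E.~Demenkov and A.~S.~Kulikov. An elementary proof of a $3n-o(n)$
lower bound on the circuit complexity of affine dispersers. {\em Proceedings of
MFCS 2011, Lecture Notes in Computer Science} 6907, pp. 256-265, 2011.

\bibitem{EGI} K.~Efremenko, M.~Garl\'{\i}k and D.~Itsykson. Lower bounds for
regular resolution over parities. {\em Proceedings of STOC 2024}.

\bibitem{Hil} A.~P.~L.~Hiltgen. Constructions of feebly-one-way families of
permutations. {\em Advances in Cryptology, AUSCRYPT'92, Lecture Notes in Computer
Science} 718, pp. 422-434, 1993.

\bibitem{HMN} E.~A.~Hirsch, O.~Melanich and S.~I.~Nikolenko. Feebly secure
cryptographic primitives. {\em Journal of Mathematical Sciences}, 188(1), pp.
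17-34, 2013.

\bibitem{LS} E.~A.~Lamagna and J.~E.~Savage. On the logical complexity of
symmetric switching functions in monotone and complete bases. Technical report,
Brown University, 1973.

\bibitem{LY} J.~Li and T.~Yang. $3.1n-o(n)$ circuit lower bounds for explicit
functions. {\em Proceedings of STOC 2022}, pp. 1180-1193, 2022.

\bibitem{LZ} X.~Li and Y.~Zhong. Short point lists for CNFs and stronger
constant-depth circuit hardness. arXiv:2610.27127, 2026.

\bibitem{Mal} S.~Malik. Analysis of cyclic combinational circuits. {\em IEEE
Trans. Computer-Aided Design}, 13(7), pp. 950-956, 1994.

\bibitem{Mas} J.~L.~Massey. The difficulty with difficulty. IACR Distinguished
Lecture, EUROCRYPT'96, 1996.

\bibitem{Mor} H.~Morizumi. Some results on the circuit complexity of bounded
width circuits and nondeterministic circuits. arXiv:1811.01347, 2018.

\bibitem{NW} N.~Nisan and A.~Wigderson. Rounds in communication complexity
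revisited. {\em SIAM Journal on Computing}, 22(1), pp. 211-219, 1993.

\bibitem{RB} M.~D.~Riedel and J.~Bruck. Cyclic Boolean circuits. {\em Discrete
Applied Math.}, 160, pp. 1877-1900, 2012.

\bibitem{Riv} R.~L.~Rivest. The necessity of feedback in minimal monotone
combinational circuits. {\em IEEE Trans. Computers}, C-26(6), pp. 606-607, 1977.

\end{thebibliography}
\end{document}
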